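\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vp}{\varphi}
\newcommand{\bs}{\overline{s}}
\newcommand{\Remark}{\medskip\noindent{\bf Remark:}\ \ }

\begin{document}

\title{Optimizing the fractional order in a nonlocal evolution equation:\\
a short proof by lower semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem, posed by Sprekels and Valdinoci, of choosing the
exponent $s$ in the equation $\partial_t y+\cL^s y=f$ so that a penalized
tracking cost is minimal. We give a short proof that an optimal exponent exists.
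By Parseval's identity, the reduced cost is a series of nonnegative continuous
functions of $s$, and so it is lower semicontinuous. The argument uses no
compactness of the states, no energy estimate, and no continuity of the
control-to-state mapping. Two hypotheses of the original theorem are not needed.

We also recover the differentiability of the state with respect to $s$, and with
it the optimality conditions, from one scaling identity that covers derivatives
of every order.
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$, a final time $T>0$, and
$L\in(0,+\infty]$, and write $Q:=\Omega\times(0,T)$. Let $\cL$ be an operator in
$L^2(\Omega)$ that has an orthonormal basis of eigenfunctions with eigenvalues
$\lambda_j\ge0$. This paper is about the following identification problem, due to
Sprekels and Valdinoci \cite{SV}.

\medskip\noindent
{\bf (IP)}\ \ Find $s\in(0,L)$ for which
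\begin{equation}\label{cost}
J(y,s):=\frac12\,\|y-y_Q\|_{L^2(Q)}^2+\vp(s)
\end{equation}
is minimal, where the state $y$ is determined by
\begin{equation}\label{state}
\partial_t y+\cL^s y=f\quad\mbox{in }Q,\qquad y(\cdot,0)=y_0\quad\mbox{in }\Omega.
\end{equation}

\noindent
The target $y_Q$ lies in $L^2(Q)$, and the penalty $\vp\in C^2(0,L)$ obeys
\begin{equation}\label{phi}
\vp\ge0,\qquad \vp(s)\to+\infty\quad\mbox{as $s\searrow0$ and as $s\nearrow L$.}
\end{equation}

The main result of \cite{SV} is that {\bf (IP)} has a solution. It is
accompanied by optimality conditions of first and second order, which rest on the
differentiability of the control-to-state mapping $\cS:s\mapsto y(s)$.
The existence proof in \cite{SV} has to cope with the dependence of the domain of
$\cL^s$ on $s$. It derives energy bounds along a minimizing sequence, extracts a
convergent subsequence of states by a compactness lemma for varying spaces, and
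then shows that the limit solves \eqref{state}. For this it assumes that
$\lambda_j\nearrow+\infty$ and that $\cL^s y_0$ is bounded in $L^2(\Omega)$ for
$0<s<L$. Geldhauser and Valdinoci \cite{GV} also use a compactness argument of
this kind, for a stochastic state equation.

The simplest earlier argument known to us is that of Antil, Ot\'arola and Salgado
\cite[Section~3]{AOS} for the stationary equation $(-\Delta)^su=f$. They first
prove that $\cS$ is differentiable, by estimates that are uniform over the
spectrum. They then minimize the resulting continuous function of $s$ on an
increasing family of compact intervals and pass to the limit. Bartels and Weber
\cite{BW} follow this plan in a denoising problem, where they also express the
cost through Fourier coefficients. Combined with the differentiability theorem of
\cite{SV}, the same plan works for {\bf (IP)}, and it already avoids the
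compactness lemma and the two assumptions just mentioned.

We share with \cite{AOS} the idea of minimizing in the single variable $s$. Our
observation is that this needs no prior study of $\cS$. Each Fourier mode
contributes to the cost a term that is nonnegative and continuous in $s$, and a
sum of such terms is lower semicontinuous, however slowly it converges. Thus the
dependence on $s$ has to be examined for only one mode at a time, and no limit of
states is taken. The argument applies even in situations where the reduced cost
is discontinuous; see the last remark in Section~4.

Estimates that are uniform over the spectrum are needed only for the optimality
conditions, and we shorten this part too. Each mode of the state is the image of
the function $t\mapsto e^{-\lambda_j^st}$ under a bounded operator on $L^2(0,T)$
that does not depend on $s$. The norms of the $s$-derivatives of this function
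are given by an exact formula. The substitution $r=\lambda^st$ behind that formula
comes from \cite[Section~2]{SV}. There it is used pointwise in time, which
leads to logarithmic weights in $t$, followed by separate Taylor estimates for the
contributions of $y_0$ and $f$. These steps disappear if one integrates in time
first.

Section~2 fixes the setting, solves the state system, and proves that $\cS$ is
smooth. Section~3 contains the optimality conditions, and Section~4 the existence
theorem. A reader interested only in existence can go from Theorem~\ref{wp}(i)
directly to Section~4. Only textbook analysis is used, and no result of the cited
papers enters the proofs.

\section{The functional framework and the solution operator}

Let $\{e_j\}_{j\in\N}$ be an orthonormal basis of $L^2(\Omega)$ with
$\cL e_j=\lambda_je_j$ and $\lambda_j\ge0$. Nothing else is assumed about the
eigenvalues. We write $\langle\cdot,\cdot\rangle$ for the scalar product of
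$L^2(\Omega)$. For $s>0$, put
\[
\|v\|_{\cH^s}^2:=\sum_{j\in\N}\lambda_j^{2s}\,|\langle v,e_j\rangle|^2,\qquad
\cH^s:=\{v\in L^2(\Omega):\ \|v\|_{\cH^s}<+\infty\},
\]
and $\cL^sv:=\sum_j\lambda_j^s\langle v,e_j\rangle e_j$ for $v\in\cH^s$.
A norm without subscript is that of $X:=L^2(0,T)$. By Parseval's identity and
monotone convergence, the elements of $L^2(Q)$ are exactly the series
$\sum_ju_j(t)e_j(x)$ with $u_j\in X$ and $\sum_j\|u_j\|^2<+\infty$, and
\begin{equation}\label{parseval}
\Big\|\sum_{j\in\N}u_j\,e_j\Big\|_{L^2(Q)}^2=\sum_{j\in\N}\|u_j\|^2.
\end{equation}

Our hypothesis on the data is the basic one of \cite{SV}.

\medskip\noindent
{\bf (A)}\ \ We have $y_0\in L^2(\Omega)$ and $f(\cdot,t)\in L^2(\Omega)$ for all
$t\in[0,T]$. The functions $g_j(t):=\langle f(\cdot,t),e_j\rangle$ are measurable,
and the numbers $f_j:=\sup_{0<t<T}|g_j(t)|$ satisfy $\sum_jf_j^2<+\infty$.

\medskip\noindent
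We abbreviate
\[
a_j:=\langle y_0,e_j\rangle,\qquad m_j:=|a_j|+Tf_j,\qquad
M:=\Big(\sum_{j\in\N}m_j^2\Big)^{1/2}<+\infty .
\]
As in \cite{SV}, a function $y$ is called a solution of \eqref{state} if
$y(\cdot,t)\in\cH^s$ for all $t\in(0,T]$ and if, for each $j$, the coefficient
$u(t)=\langle y(\cdot,t),e_j\rangle$ is absolutely continuous on $(0,T)$ with
\begin{equation}\label{ode}
u'+\lambda_j^s\,u=g_j\quad\mbox{a.e.\ in }(0,T),\qquad \lim_{t\searrow0}u(t)=a_j.
\end{equation}
Solutions that agree for $0<t<T$ are identified.

We first solve the state system. This is the standard separation of variables,
as in \cite{SV}.

\begin{theorem}\label{wp}
Assume {\bf (A)}, and let $s>0$.

\smallskip\noindent
{\bf (i)}\ \ The system \eqref{state} has exactly one solution $\cS(s)=y(s)$. It
lies in $L^2(Q)$ and is given by
\begin{equation}\label{sol}
y(s)=\sum_{j\in\N}y_j(\cdot,s)\,e_j,\qquad
y_j(t,s):=a_j\,e^{-\lambda_j^st}+\int_0^tg_j(\tau)\,e^{-\lambda_j^s(t-\tau)}\,d\tau .
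\end{equation}

\noindent
{\bf (ii)}\ \ If $y_0\in\cH^{s/2}$, then
$y=y(s)\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;\cH^{s/2})\cap L^2(0,T;\cH^s)$
and $\partial_ty=\sum_j\partial_ty_j(\cdot,s)e_j$. For every $\tau\in[0,T]$,
\begin{equation}\label{energy}
\int_0^\tau\Big(\|\partial_ty\|_{L^2(\Omega)}^2+\|y\|_{\cH^s}^2\Big)dt
+\|y(\cdot,\tau)\|_{\cH^{s/2}}^2
\le\|y_0\|_{\cH^{s/2}}^2+T\sum_{j\in\N}f_j^2 .
\end{equation}
\end{theorem}

\Remark
Part (ii) is included for completeness and is never used below. It bounds the sum
of the squared norms of $\partial_t y$ in $L^2(Q)$ and of $y$ in $L^2(0,T;\cH^s)$
and $L^\infty(0,T;\cH^{s/2})$ by twice the right-hand side of \eqref{energy}. The
arXiv text of \cite{SV} states this without the factor two. Some factor is needed,
since for $f=0$ the $L^\infty$ term alone equals the right-hand side.

\begin{proof}[Proof of Theorem~\ref{wp}]
(i) Multiplying \eqref{ode} by $e^{\lambda_j^st}$ and integrating, we see that
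$y_j(\cdot,s)$ is its only absolutely continuous solution. For $\mu\ge0$ and
$0<t\le T$ we have $\mu e^{-\mu t}\le1/t$ and
$\int_0^t\mu e^{-\mu(t-\tau)}d\tau\le1$. Hence
\[
|y_j(t,s)|\le m_j,\qquad \lambda_j^s\,|y_j(t,s)|\le\frac{|a_j|}{t}+f_j .
\]
Both bounds are square summable in $j$. So the series in \eqref{sol} lies in
$L^2(Q)$, and in $\cH^s$ for each $t\in(0,T]$.

(ii) We square the equation in \eqref{ode} and integrate over $(0,\tau)$:
\[
\int_0^\tau\big(|\partial_ty_j|^2+\lambda_j^{2s}|y_j|^2\big)\,dt
+\lambda_j^s\,|y_j(\tau,s)|^2=\lambda_j^s\,a_j^2+\int_0^\tau g_j^2\,dt
\le\lambda_j^s\,a_j^2+Tf_j^2 .
\]
The right-hand side is summable in $j$. Thus the orthogonal series in \eqref{sol}
converges in $H^1(0,T;L^2(\Omega))$, which gives the formula for $\partial_ty$.
Summing over $j$ gives \eqref{energy}, and with it the remaining assertions.
\end{proof}

We turn to the dependence on $s$. For $\lambda\ge0$ and $s>0$, let
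$E_\lambda(s)\in X$ denote the function $t\mapsto e^{-\lambda^st}$.

\begin{lemma}\label{kernel}
The mapping $E_\lambda:(0,+\infty)\to X$ is of class $C^\infty$. For each integer
$k\ge0$ there is a constant $C_k$, depending only on $k$ and $T$, such that
\[
\|E_\lambda^{(k)}(s)\|\le C_k\,s^{-k}\qquad\mbox{for all $\lambda\ge0$ and $s>0$.}
\]
\end{lemma}

\begin{proof}
The function $e^{-\lambda^st}$ is smooth in $(t,s)\in[0,T]\times(0,+\infty)$, and
$[0,T]$ is compact. So $E_\lambda$ is smooth with values in $C([0,T])\subset X$,
and its derivatives can be computed pointwise. We may take $C_0=\sqrt T$. Since
$E_0$ is constant, it remains to consider $k\ge1$ and $\lambda>0$.

Let $h_k(r):=(r\frac{d}{dr})^ke^{-r}$, which is $re^{-r}$ times a polynomial. By
the chain rule, $\partial_s^k\,e^{-\lambda^st}=(\ln\lambda)^k\,h_k(\lambda^st)$.
Put $\mu:=\lambda^s$, so that $s\ln\lambda=\ln\mu$. The substitution $r=\mu t$
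gives
\begin{equation}\label{scaling}
s^{2k}\,\|E_\lambda^{(k)}(s)\|^2=\frac{(\ln\mu)^{2k}}{\mu}\int_0^{\mu T}h_k(r)^2\,dr .
\end{equation}
The integral is $O(\mu^3)$ as $\mu\searrow0$ and stays bounded as
$\mu\to+\infty$. The right-hand side is therefore a continuous function of
$\mu\in(0,+\infty)$ that tends to zero at both ends, and so it is bounded.
\end{proof}

The cases $k=1,2$ of the next result form the differentiability theorem of
\cite[Section~2]{SV}.

\begin{theorem}\label{smooth}
Assume {\bf (A)}. Then $\cS:(0,+\infty)\to L^2(Q)$ is of class $C^\infty$. For all
$k\ge0$ and $s>0$,
\begin{equation}\label{deriv}
\partial_s^ky(s)=\sum_{j\in\N}\partial_s^ky_j(\cdot,s)\,e_j
\qquad\mbox{and}\qquad
\|\partial_s^ky(s)\|_{L^2(Q)}\le\frac{C_k\,M}{s^k}.
\end{equation}
In particular, the $k$th Fr\'echet derivative of $\cS$ at $s$ is the mapping
$(\eta_1,\dots,\eta_k)\mapsto\eta_1\cdots\eta_k\,\partial_s^ky(s)$, and its norm
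obeys the same bound.
\end{theorem}

\begin{proof}
Define a linear operator $B_j$ on $X$, independent of $s$, by
\[
(B_ju)(t):=a_j\,u(t)+\int_0^tg_j(\tau)\,u(t-\tau)\,d\tau .
\]
By the Cauchy--Schwarz inequality, the integral has modulus at most
$f_j\sqrt T\,\|u\|$, so $\|B_ju\|\le m_j\|u\|$. Formula \eqref{sol} says that
$y_j(\cdot,s)=B_jE_{\lambda_j}(s)$. By Lemma~\ref{kernel}, this is a smooth
$X$-valued function of $s$, and
$\|\partial_s^ky_j(\cdot,s)\|\le C_k\,m_j\,s^{-k}$. Hence, by \eqref{parseval},
the series in \eqref{deriv} converges and obeys the stated bound, and
\[
\Big\|\sum_{j>N}\partial_s^ky_j(\cdot,s)\,e_j\Big\|_{L^2(Q)}^2
\le C_k^2\,s^{-2k}\sum_{j>N}m_j^2 .
\]
For every $k$, the convergence is thus locally uniform in $s$. A series of smooth
functions with values in a Banach space that converges locally uniformly, together
with all its differentiated series, has a smooth sum and may be differentiated
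term by term.
\end{proof}

\section{Optimality conditions}

Let $\cJ(s):=J(y(s),s)$ be the reduced cost. The solutions of {\bf (IP)} are the
minimizers of $\cJ$ on $(0,L)$. The conditions of \cite[Section~3]{SV} now follow,
as they do there, from calculus in one variable.

\begin{theorem}\label{opt}
Assume {\bf (A)}, and let $\bs\in(0,L)$.

\smallskip\noindent
{\bf (i)}\ \ If $\bs$ is a local minimizer of $\cJ$, in particular if it solves
{\bf (IP)}, then
\begin{equation}\label{first}
\int_Q\big(y(\bs)-y_Q\big)\,\partial_sy(\bs)\,dx\,dt+\vp'(\bs)=0 .
\end{equation}

\noindent
{\bf (ii)}\ \ If \eqref{first} holds and
\begin{equation}\label{second}
\int_Q\Big[\big(\partial_sy(\bs)\big)^2+\big(y(\bs)-y_Q\big)\,\partial_s^2y(\bs)\Big]dx\,dt
+\vp''(\bs)>0,
\end{equation}
then $\bs$ is a strict local minimizer of $\cJ$.
\end{theorem}

\begin{proof}
By Theorem~\ref{smooth} and the product rule for the scalar product of $L^2(Q)$,
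we have $\cJ\in C^2(0,L)$, and the left-hand sides of \eqref{first} and
\eqref{second} are $\cJ'(\bs)$ and $\cJ''(\bs)$. The first and second derivative
tests give (i) and (ii).
\end{proof}

\Remark
In \cite{SV}, the conclusion of (ii) is that $\bs$ is ``optimal''. The proof there
is the same derivative test, and the word must be read in the local sense, as the
following example shows.

\medskip\noindent
{\bf Example.}\ \ Let $L=+\infty$, and let $y_0$, $f$ and $y_Q$ vanish, so that
$\cJ=\vp$. Take $\vp(s)=p(\ln s)$ with $p(x)=3x^4-4x^3-12x^2+32$. Since
$p'(x)=12x(x+1)(x-2)$, the local minima of $p$ are $p(-1)=27$ and $p(2)=0$, and
\eqref{phi} holds. As $p''(-1)=36$, the point $\bs=e^{-1}$ satisfies \eqref{first}
and \eqref{second}. Nevertheless $\cJ(\bs)>\cJ(e^2)$.

\section{Existence without a compactness lemma}

We come to the main theorem. In \cite[Section~4]{SV} it is proved under {\bf (A)}
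and the two further hypotheses
\begin{equation}\label{extra}
\sup_{0<s<L}\|y_0\|_{\cH^s}<+\infty,\qquad \lambda_j\nearrow+\infty .
\end{equation}
For $L=+\infty$, the first of these forces $a_j=0$ whenever $\lambda_j>1$. We need
neither of them. From the preceding sections we use only Parseval's identity and
Theorem~\ref{wp}(i).

\begin{theorem}\label{main}
Assume {\bf (A)}. Then $\cJ$ attains its minimum on $(0,L)$; that is, {\bf (IP)}
has a solution.
\end{theorem}

\begin{proof}
Write $y_Q=\sum_jq_je_j$ with $q_j\in X$. By \eqref{parseval},
\begin{equation}\label{series}
\cJ(s)=\vp(s)+\frac12\sum_{j\in\N}\int_0^T|y_j(t,s)-q_j(t)|^2\,dt .
\end{equation}
For fixed $j$, the function $y_j(t,s)$ in \eqref{sol} is bounded, and it is
continuous in $s$. By dominated convergence, each term of the series is continuous
in $s$. The terms are nonnegative, so $\cJ$ is the supremum of the continuous
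functions obtained by truncating the series. Hence $\cJ$ is lower semicontinuous.

Fix $s_*\in(0,L)$. Then $\cJ(s_*)<+\infty$, because $y(s_*)\in L^2(Q)$. By
\eqref{phi}, there is a compact interval $K\subset(0,L)$ containing $s_*$ such
that $\cJ\ge\vp>\cJ(s_*)$ on $(0,L)\setminus K$. Being lower semicontinuous, $\cJ$
attains its minimum over $K$ at some point $\bs$. Since $\cJ(\bs)\le\cJ(s_*)$, this
is also its minimum over $(0,L)$.
\end{proof}

\Remark
The proof uses the summability in {\bf (A)} only to know that $\cJ$ is finite at
one point. Let the $a_j\in\R$ and $g_j\in L^1(0,T)$ be arbitrary, let $\vp$ be
lower semicontinuous and satisfy \eqref{phi}, and define
$\cJ:(0,L)\to[0,+\infty]$ by \eqref{series}, with $y_j$ as in \eqref{sol}. The same
proof shows that $\cJ$ attains a finite minimum unless $\cJ\equiv+\infty$.

In this generality $\cJ$ can be discontinuous even if $\vp$ is smooth. Take the
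Dirichlet Laplacian on $(0,\pi)$, so that $\lambda_j=j^2$ for $j\ge1$. Let
$L>1/2$, $f=y_Q=0$, and $a_j=1/\ln(j+1)$. Then
\[
\cJ(s)=\vp(s)+\sum_{j\ge1}\frac{1-e^{-2Tj^{2s}}}{4\,j^{2s}\,\ln^2(j+1)},
\]
which is infinite for $s<1/2$ and finite for $1/2\le s<L$. The cost jumps at
$s=1/2$, and the argument still yields an optimal exponent.

\end{document}
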